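# Pebbles, Copies, and Weights: A Short Proof of the Multi-Statement SOAP I/O Lower Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Lower bounds on data movement tell us when a schedule can no longer be improved, but bounds for separate statements cannot simply be added. Kwasniewski et al. gave a bound for multi-statement Simple Overlap Access Programs (SOAP) that charges each array according to the highest computational intensity of a group of arrays containing it. We prove their theorem directly from the rules of the red-blue pebble game: repeat an optimal pebbling on disjoint copies, cut it into equal segments, and add up weights. The proof allows recomputation, loses no additive term, and needs neither graph partitions nor merged statements. A separate entropy argument bounds the intensities by an explicit optimization problem. For a single statement in which the offsets of each array vary along one axis, this is exactly the original problem. For general offsets, we show that the original problem can underestimate the intensity and give a false bound.

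## 1 Introduction

The cost of a numerical program often depends more on the data it moves than on the arithmetic it performs. The standard model for this cost is the red-blue pebble game of Hong and Kung [2]. Programs with several statements are difficult to analyze in it, because a schedule may share inputs between statements, pass on results without storing them, or recompute them.

The main theorem of Kwasniewski et al. [1, Theorem 1] accounts for all three effects. It bounds the I/O cost $Q$ of a SOAP by

$$
Q\ \ge\ \sum_{A}\frac{|A|}{\max_{H\in\mathcal S(A)}\rho_H}. \tag{1}
$$

Here $|A|$ counts the computed vertices of array $A$, the family $\mathcal S(A)$ consists of the sets of computed arrays containing $A$, and $\rho_H$ is the computational intensity of $H$. The original derivation uses $X$-partitions with their dominator and minimum sets [3], an intensity lemma from [4], an optimality lemma for rectangles, and a virtual statement that merges the statements of $H$.

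We use one double count instead. Give each vertex its share of the right side of (1) as a weight, and let $w$ be the total weight. Running an optimal schedule on $q$ copies of the program computes weight $qw$ with $qQ$ I/O operations. This run splits into exactly $Q$ segments of $q$ operations. For a suitable $q$, each segment computes weight at most $q$, so $w\le Q$.

Our contributions are:

- A direct proof of (1) for every SOAP, every problem size, and every feasible memory size (§5.2). It uses none of the lemmas of [1] or of this paper.
- A short derivation of explicit upper bounds on the intensities (§4 and §5.3).
- A counterexample to the formula that [1] uses to evaluate intensities when offsets vary along several axes (§6.2).

## 2 Background

### 2.1 Modeling I/O Costs

**Program model.** A computation is a finite directed acyclic graph $G=(V,E)$, called its CDAG. Vertices without parents are *inputs*, and vertices without children are *outputs*.

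**Memory and execution model.** Initially, the inputs carry blue pebbles and no vertex is red. There are four moves:

- a *load* puts a red pebble on a blue vertex;
- a *store* puts a blue pebble on a red vertex;
- a *compute* puts a red pebble on a non-input vertex whose parents are all red;
- a *discard* removes a pebble.

At most $S$ vertices may be red at once. A *pebbling* is a sequence of moves after which all outputs are blue. Loads and stores are *I/O moves*, and $Q$ is their minimum number in a pebbling. We assume that $S$ is large enough for a pebbling to exist.

Every pebbling computes every non-input vertex at least once. Indeed, the first pebble on such a vertex comes from a compute move, which requires pebbles on its parents. The claim follows by working backwards from the outputs.

### 2.2 Computational Intensity

A *subcomputation* is a nonempty set $U$ of non-input vertices. Its *in-set* $\partial U$ consists of the vertices outside $U$ that have a child in $U$.

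If $\chi(X)$ is the largest number of vertices computable from $X$ outside values, the *computational intensity* at $X>S$ is $\chi(X)/(X-S)$. In [1, §6], this quantity is taken independently of the iteration domains. Some such convention is necessary: within one finite CDAG we have $\chi(X)\le|V|$, so the ratio would tend to zero as $X$ grows.

## 3 Simple Overlap Access Programs

**Example 1.** In this program all loops have length $N$.

```
for i, k:     C[i,k]     = A[i] * B[k]
for i, j, k:  E[i,j,k+1] = E[i,j,k] + C[i,k] * D[k,j]
```

The two references to `E` differ by a constant offset. A schedule may either load an element of `C` or recompute it.

**SOAP definition.** A program is a finite list of statements with the following properties.

1. A statement runs once for each iteration vector $\psi=(\psi^1,\dots,\psi^\ell)$ in a finite domain $\mathcal D\subset\mathbb Z^\ell$.
2. For each array $B$ that it uses, the statement has an *index set* $J\subseteq\{1,\dots,\ell\}$, an injective map $\phi$, and a finite set $T$ of *offsets*. Iteration $\psi$ *touches* the elements $B[\phi(\psi_J)+t]$ for $t\in T$, where $\psi_J=(\psi^i)_{i\in J}$.
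3. Each iteration writes one touched element and reads the others, of which there is at least one. The written array is indexed by all $\ell$ variables.

Successive versions of an element are distinguished by a subscript, as in [1, §5.2], so each element is written at most once. The CDAG has one vertex per touched element. Its edges lead from the elements an iteration reads to the element it writes.

An access is *coordinatewise* if it has one subscript for each $k\in J$, and that subscript is an injective function of $\psi^k$ alone. The access-size formulas of [1, §4] presuppose this property. Our proof of (1) does not need it.

Write $qG$ for the disjoint union of $q$ copies of $G$, with every vertex keeping its array name.

**Observation 1.** *The graph $qG$ is the CDAG of a SOAP with the same statements, index sets, and offsets. Coordinatewise accesses remain coordinatewise.*

*Proof.* In the $r$th copy, add $rM$ to every iteration variable and every subscript. For large $M$ the copies occupy disjoint ranges in every coordinate, so the combined access maps are injective. ∎

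When each subscript is a variable plus a constant, this construction changes only the iteration domains. We have taken arrays to have at least one subscript. Read-only scalars would be shared by the shifted copies, which only shrinks in-sets, so bounds on subcomputation sizes would still apply to $qG$.

## 4 Access Sizes for a Single Statement

This section is needed only to evaluate intensities. We replace an arbitrary set of iterations by one box, with real side lengths, that serves for all arrays at once.

For $d\in[1,\infty)^\ell$, write $d_J=\prod_{i\in J}d_i$ and $\operatorname{vol}(d)=\prod_{i=1}^{\ell}d_i$. For a coordinatewise access, let $\tau_k+1$ be the largest number of offsets that agree in every subscript other than that of $\psi^k$. For any other access, set $\tau_k=0$. Define

$$
a_B(d)=d_J+\max_{k\in J}\ \tau_k\,d_{J\setminus\{k\}}. \tag{2}
$$

**Lemma 1.** *For every nonempty finite set $W$ of iterations of a statement, there is $d\in[1,\infty)^\ell$ such that $\operatorname{vol}(d)=|W|$ and $W$ touches at least $a_B(d)$ elements of each array $B$ used by the statement.*

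*Proof.* The first step is the entropy proof of the box theorem [7, 8]. Let $Y$ be uniform on $W$, let $h$ denote Shannon entropy, and set
$$\log d_i=h(Y_i\mid Y_1,\dots,Y_{i-1})\ge0.$$
The chain rule gives $\operatorname{vol}(d)=|W|$. Since conditioning cannot increase entropy, every projection $W_J=\{\psi_J:\psi\in W\}$ satisfies

$$
\log|W_J|\ \ge\ h(Y_J)=\sum_{i\in J}h\bigl(Y_i\mid (Y_j)_{j\in J,\,j<i}\bigr)\ \ge\ \log d_J .
$$

As $\phi$ is injective, $Z=\phi(W_J)$ has at least $d_J$ elements. This proves the claim if all $\tau_k$ vanish.

Otherwise, fix $k$ with $\tau=\tau_k>0$. Choose offsets $t_0,\dots,t_\tau$ that differ only along axis $k$, in increasing order. The set $Z+t_0$ meets $|W_{J\setminus\{k\}}|\ge d_{J\setminus\{k\}}$ lines parallel to this axis. If $z+t_0$ is its last point on such a line, then $z+t_1,\dots,z+t_\tau$ are $\tau$ further touched points on that line. Thus at least $d_J+\tau d_{J\setminus\{k\}}$ elements are touched. ∎

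## 5 Multi-Statement SOAP

### 5.1 Subgraphs and Their Intensities

The *symbolic directed graph* (SDG) of [1] has one vertex per array. It has an edge from $B$ to $A$ when some statement reads $B$ and writes $A$. Let $K$ be the set of written arrays, which we assume nonempty. We identify an induced subgraph with its vertex set $H\subseteq K$ and put $\mathcal S(A)=\{H\subseteq K:A\in H\}$.

The sum in (1) is over $A\in K$, and $|A|$ counts the non-input vertices of $A$. As in the proof in [1], only vertices that must be computed are charged.

**Definition 1.** The *type* of a subcomputation is the set of arrays it meets. Let $\chi_H(X)$ be the largest size of a subcomputation of type $H$ with $|\partial U|\le X$ in any of the graphs $qG$, or zero if there is none. Set

$$
\rho_H(X)=\frac{\chi_H(X)}{X-S},
\qquad
\rho_H^*=\inf_{X>S}\ \max_{H'\subseteq H}\rho_{H'}(X).
$$

These numbers are finite, because every copy that $U$ meets contains a vertex of $\partial U$. Also $\rho_{\{A\}}(X)>0$, because a single vertex has at most $S$ parents.

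**Relation to the original intensities.** In [1], $\rho_H$ is the intensity of a merged statement $St_H$, specified by a list of input arrays. The proof of Lemma 5 there uses $St_H$ to bound how many vertices in the arrays of $H$ can be computed from $X$ values of those inputs. That bound is independent of the domains, so it applies to $qG$ by Observation 1. It charges only part of $\partial U$, so it is at least $\chi_{H'}(X)$ for every $H'\subseteq H$.

The original intensity is therefore at least $\rho_H(X)$ at a given $X$. It is at least $\rho_H^*$ when $X$ is optimized separately for each $H$. Larger intensities only weaken (1), so the following theorem gives [1, Theorem 1] under either convention.

### 5.2 The I/O Lower Bound

**Theorem 1.** *Every SOAP satisfies*

$$
Q\ \ge\ \sum_{A\in K}\frac{|A|}{\max_{H\in\mathcal S(A)}\rho_H}
$$

*(a) with $\rho_H=\rho_H(X)$, for every real $X>S$, and (b) with $\rho_H=\rho_H^*$.*

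*Proof.* (a) Give each non-input vertex of $A$ the weight $1/\max_{H\in\mathcal S(A)}\rho_H(X)$. Let $w$ be the total weight of $G$. We must show that $w\le Q$.

**Repeat and cut.** Put $q=\lceil X-S\rceil$. Take an optimal pebbling and drop everything after its last I/O move. Play it on the copies in $qG$ one after another, discarding leftover red pebbles between copies. This run has $qQ$ I/O moves. Cutting it after every $q$th one gives exactly $Q$ segments.

**Bound one segment.** Let $U$ be the set of vertices computed in a segment, including recomputed ones. A vertex of $\partial U$ is red during some compute move of the segment, but is not computed in it. It was therefore red at the start, or loaded before the segment's final I/O move. Hence
$$|\partial U|\le S+q-1\le X.$$
If $U$ is nonempty and has type $H$, then $|U|\le\chi_H(X)$, and each of its vertices weighs at most $1/\rho_H(X)$. So $U$ weighs at most $X-S\le q$.

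**Add.** Every non-input vertex of $qG$ is computed in some segment. Thus $qw\le Qq$, which proves (a).

(b) Let $n=\sum_{A\in K}|A|$. Part (a) gives $\max_{H\subseteq K}\rho_H(X)\ge n/Q$ for every $X>S$, so $\rho_K^*\ge n/Q$. Since $K$ belongs to every $\mathcal S(A)$, the sum is at most $n/\rho_K^*\le Q$. ∎

**Remark.** One can also define intensities through the parts of $X$-partitions, as in [1, §2.2]. These are partitions without cyclic dependencies in which each part has a dominator of size at most $X$, and at most $X$ vertices with no child in the part. A dominator is a set meeting every path from an input to the part.

The same proof covers this definition. Start from an optimal pebbling with the fewest moves, and replace $U$ by the set $U'$ of vertices *first* computed in the segment. Together with the inputs as singletons, the nonempty sets $U'$ partition $qG$ acyclically, and $\partial U$ dominates $U'$. A vertex of $U'$ with no child in $U'$ has no child computed in the segment. It must be stored there or be red at the end, since otherwise its computation could be deleted. A vertex stored by the final move is also red at the end, so there are at most $S+q-1\le X$ such vertices.

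### 5.3 Explicit Bounds on the Intensities

Choose a set $\Sigma$ of statements whose output arrays form $H$, and a box $d^s$ with sides at least 1 for each $s\in\Sigma$. Let $v_B$ be the total volume of the boxes whose statements write $B$. Let $a_{s,B}$ be the function (2) for statement $s$, or zero if $s$ does not use $B$. Taking the supremum over all these choices, define

$$
\hat\chi_H(X)=\sup\Bigl\{\sum_B v_B\ :\ \sum_B\Bigl(\max_{s\in\Sigma}a_{s,B}(d^s)-v_B\Bigr)_+\le X\Bigr\}, \tag{3}
$$

where $x_+=\max(x,0)$ and $\sup\emptyset=0$.

*Intuition.* The maximum lets statements share the elements they read. Subtracting $v_B$ lets them use values computed within the subcomputation.

**Lemma 2.** *For every SOAP, $\chi_H(X)\le\hat\chi_H(X)$. Hence Theorem 1 also holds with $\hat\chi_H$ in place of $\chi_H$, reading $1/\infty$ as $0$.*

*Proof.* Let $U$ be a subcomputation of $qG$ with type $H$ and $|\partial U|\le X$. Let $\Sigma$ consist of the statements that contribute to $U$. By Observation 1, we may apply Lemma 1 to the iterations that each of them contributes. The resulting boxes satisfy $v_B=|U\cap B|$.

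Every element touched by these iterations lies in $U\cup\partial U$. Therefore
$$|\partial U\cap B|\ \ge\ \Bigl(\max_{s\in\Sigma}a_{s,B}(d^s)-v_B\Bigr)_+ .$$
Summing over $B$ shows that the boxes are feasible in (3), with objective value $|U|$. ∎

**Corollary 1.** *Consider a single statement with coordinatewise accesses. Suppose that the offsets of each array vary along at most one axis, which may depend on the array. Then (3) is optimization problem (8) of [1], and its value $\hat\chi(X)$ satisfies*
$$Q\ge|\mathcal D|\,\frac{X-S}{\hat\chi(X)}\qquad\text{for all }X>S.$$

*Proof.* For each array, at most one $\tau_i$ is nonzero, and the $\tau_i$ are the offset counts $|\hat t^i|$ of [1]. A read-only array contributes $2d_J-\prod_{i\in J}(d_i-\tau_i)$ to the constraint in (3). The written array contributes $d_J-\prod_{i\in J}(d_i-\tau_i)$. These are the terms used in [1]. The bound follows from Lemma 2. ∎

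## 6 Evaluation

### 6.1 Worked Bounds

**Matrix multiplication.** Take the second statement of Example 1 alone. The constraint in (3) is $d_id_j+d_id_k+d_jd_k\le X$. The AM-GM inequality gives $\hat\chi(X)\le(X/3)^{3/2}$. With $X=3S$ we recover the known bound $Q\ge2N^3/\sqrt S$ [3, 5], for every $N$.

**Recomputation.** Now take both statements, with boxes $c$ and $d$. Put $x=c_i+c_k$ and $y=d_id_j+d_jd_k$. Dropping the term for `C` from (3) leaves $x+y\le X$. Since $d_j\ge1$,
$$c_ic_k+d_id_jd_k\ \le\ \frac{x^2}4+\frac{y^2}4\ \le\ \frac{X^2}4 .$$
The same estimate holds if either statement is absent. With $X=2S$ we obtain $Q\ge(N^3+N^2)/S$.

**A stencil.** For `A[i,t+1] = f(A[i-1,t], A[i,t], A[i+1,t])`, the constraint is $\max(2d_t,d_i)\le X$. Thus $\hat\chi(X)\le X^2/2$, and $X=2S$ gives $Q\ge|\mathcal D|/(2S)$.

### 6.2 Offsets Along Several Axes

In [1], problem (8) is used to evaluate intensities for arbitrary offsets. The restriction in Corollary 1 cannot simply be dropped.

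**Example 2.** Consider

```
for i in range(N):
  for j in range(N):
    A[i+1,j+1] = f(A[i,j])
```

The CDAG consists of $2N-1$ disjoint paths. With $S\ge2$, each can be pebbled with one load and one store, so $Q\le4N-2$.

Problem (8) of [1] maximizes $d_1d_2$ subject to $d_1d_2-(d_1-1)(d_2-1)\le X$. Its value is $(X+1)^2/4$, which gives intensity $S+1$ at $X=2S+1$. The resulting claim $Q\ge N^2/(S+1)$ is false once $N\ge4(S+1)$.

The formula also underestimates subcomputation sizes for the stencil above. It gives $(X+2)^2/8$, whereas $X=2m+1$ consecutive values determine a triangle of $m^2$ vertices. The triangle is larger for $m\ge4$.

Thus (1) holds for every SOAP when intensity has its defining meaning, based on the largest subcomputation. It is false if the value of problem (8) is substituted without restriction. Problem (3) is always a valid substitute. We make no claim about the individual constants in Table 2 of [1].

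## 7 Related Work

Cutting a schedule into segments of equal I/O cost goes back to Hong and Kung [2]. Smith et al. [5] made the segment length a free parameter, and Kwasniewski et al. [3, 4] developed $X$-partitions and computational intensity. Olivry et al. [6] present the segment argument with in-sets, in a model without recomputation. The arguments in [5, 6] are the closest to ours. Their segment lemmas count all vertices equally and lose up to one segment to rounding.

The statement of Theorem 1, and the idea of charging each array by its best intensity, are due to [1]. We know of no other earlier proof of it. Our contribution is to carry out that charging directly on the segments of a repeated schedule. Repetition as a way to remove an additive error is a standard amortization device.

Projection inequalities were applied to communication bounds by Irony, Toledo, and Tiskin [9], and extended to general array references by Christ et al. [10]. Dinh and Demmel [11] show that rectangular tiles are optimal up to constant factors for projective loop nests. Dinh et al. [12] use entropy inequalities to bound segments in sparse matrix multiplication.

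The box in Lemma 1 is that of Bollobás and Thomason [7], and its construction from conditional entropies appears in Balister and Bollobás [8, Theorem 4]. The last step of that lemma is the usual proof of $|Z+T|\ge|Z|+|T|-1$ for sets of integers, applied line by line.

Beaumont et al. [13] give Cholesky and SYRK schedules whose leading terms are smaller, by a factor of $\sqrt2$, than the bounds listed in [1]. Their schedules exploit symmetric references to one matrix. Example 2 has a different cause and lies within the SOAP definition.

## 8 Conclusions

The multi-statement SOAP bound follows from a weighted count over the segments of a repeated pebbling. Input sharing, fusion, and recomputation need no separate treatment, because the in-set of a segment accounts for all of them. The access patterns matter only when intensities are evaluated, and there one box per statement gives a valid bound. Sharp constants for offsets along several axes require a finer estimate than (2).
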